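\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\mpc}{\mathsf{MPC}}
\newcommand{\mis}{\mathsf{MIS}}
\newcommand{\local}{\mathsf{LOCAL}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}:}

\title{The $\sqrt{\log n}$ Barrier in $\mpc$:\\ Near-Tight Bounds for Randomized Greedy and Peeling\\ with Strongly Sublinear Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
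\maketitle

\begin{abstract}
In Massively Parallel Computation ($\mpc$) with $n^{\eps}$ memory per machine, a maximal independent set ($\mis$) or a maximal matching of a tree can be found in $\poly\log\log n$ rounds. Brandt, Fischer, and Uitto asked for the same on general graphs. There, the best published bound is $\widetilde O(\sqrt{\log n})$, which Ghaffari and Uitto [SODA'19] obtained by simulating logarithmic-round distributed algorithms.

We show that, for the standard algorithms, no better simulation is possible unless Tree Evaluation can be solved asymptotically faster than level by level. Under this hypothesis, randomized greedy matching, randomized greedy $\mis$, and the peeling processes used to approximate matching and vertex cover cannot be computed in $o(\sqrt{\log n})$ rounds. This holds for every constant $\eps<1$, with polynomially many machines, and without assuming component stability. The published conditional lower bounds are $\Omega(\log\log n)$. We also compute both greedy solutions exactly in $O(\sqrt{\log n}\,(\log\log n)^{3/2})$ rounds, down from $O(\log n)$.

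The lower bound concerns the outputs of these processes. It does not cover algorithms that may return an arbitrary maximal matching or $\mis$.
\end{abstract}

\section{Introduction}

\paragraph{Low-Memory $\mpc$ Model}
In the $\mpc$ model \cite{KSV}, a graph with $n$ nodes and $m$ edges is spread over machines with $S$ words of memory each. In one round, a machine computes on its own data and then sends and receives at most $S$ words. We consider $S=n^{\eps}$ for a constant $0<\eps<1$ and allow polynomially many machines. Sorting, aggregation, and broadcasting then take $O(1)$ rounds \cite{GSZ}, and we use them freely.

\paragraph{The $\sqrt{\log n}$ Barrier}
Brandt, Fischer, and Uitto \cite{BFU} found an $\mis$ of a tree in $O(\log^3\log n)$ rounds of this model. Their first two open problems ask for $\poly\log\log n$ rounds for $\mis$ on general graphs and for maximal matching. Trees now take $O(\log\log n)$ rounds \cite{GGJ}, but the published bound for general graphs remains $\widetilde O(\sqrt{\log n})$ \cite{GU}.\footnote{In round complexities, $\widetilde O$ hides $\poly\log\log n$ factors. In memory bounds, it hides $\poly\log n$ factors. Logarithms are binary, and w.h.p.\ means with probability $1-n^{-c}$ for any desired constant $c$.} The square root has a simple origin. A block of $s$ steps of a suitable distributed algorithm can be run on a random subgraph of degree about $2^s$, whose $s$-hop neighborhoods have about $2^{s^2}$ nodes. These fit on one machine for $s=O(\sqrt{\log n})$, with a small enough constant. We ask whether a cleverer simulation could do better.

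\paragraph{Four Standard Processes}
Fix a constant $C\ge 1$, called the \emph{slack}.
\begin{itemize}
\item \emph{Randomized greedy matching} scans the edges in uniformly random order and takes each edge whose endpoints are both unmatched.
\item \emph{Randomized greedy $\mis$} scans the nodes in uniformly random order and takes each node that has no chosen neighbor. It also underlies the Pivot algorithm for correlation clustering \cite{ACN}.
\item \emph{Degree peeling} \cite{PR} has steps $i=0,\dots,\lceil\log n\rceil$. Step $i$ removes all nodes of current degree at least $n/2^i$, and an arbitrary set of further nodes of current degree at least $n/(C2^i)$. The output is the set of removed nodes, which is a vertex cover.
\item \emph{Weight doubling} (see, e.g., \cite{GGKMR}) starts with weight $1/n$ on each edge. The load of a node is the total weight of its edges. Each step freezes all nodes of load at least $1/2$ and an arbitrary set of further nodes of load at least $1/(2C)$. It then doubles the weight of every edge without a frozen endpoint. Once no such edge is left, the frozen nodes are output. They form a $4C$-approximate vertex cover.
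\end{itemize}
An algorithm \emph{computes} a greedy process if its output is within total variation distance $1/4$ of the output of the process. It computes one of the other two if, with probability at least $3/4$, it returns the output of some valid run. How it finds this output is unrestricted.

\paragraph{Tree Evaluation}
An unconditional superconstant lower bound would separate $\mathsf{NC}^1$ from $\mathsf P$ \cite{RVW}, so we need an assumption. Ours concerns the Tree Evaluation problem of Cook et al.~\cite{CMWBS}.

\begin{framed}
\noindent\textbf{Tree Evaluation:} The input is a complete binary tree. Each leaf holds a value in $\{0,1\}^b$. Each inner node holds a table $f\colon\{0,1\}^{2b}\to\{0,1\}^b$ with $W=4^b$ entries, and its value is $f$ applied to the values of its children. The task is to find the value of the root.

\smallskip
\noindent\textbf{Hypothesis:} For every constant $\eps<1$, no $\mpc$ algorithm with $\poly(W)$ machines of memory $W^{\eps}$ evaluates trees of height $b$ in $o(b)$ rounds with probability at least $2/3$.
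\end{framed}

Evaluating one level at a time takes $O(b)$ rounds. The hypothesis says that this is asymptotically optimal when a table is polynomially larger than a machine. It is an $\mpc$ analogue of the belief that composing functions adds their circuit depths \cite{KRW}. It is less established than the 1-vs-2 cycle conjecture, and we do not know how to derive it from that conjecture.

\paragraph{Related Work}
Randomized greedy $\mis$ takes $O(\log n)$ parallel rounds \cite{BFS,FN}, and $\log\Delta\cdot\poly\log\log n$ low-memory rounds on graphs of maximum degree $\Delta$ \cite{CCMU}. With $\widetilde O(n)$ memory per machine, processing growing prefixes of the order gives $O(\log\log n)$ rounds \cite{ACGMW,GGKMR}. For peeling with a \emph{fixed} threshold, the $\sqrt{\log n}$ barrier was broken by Ghaffari and Grunau \cite{GG} and by Mitrovi\'c, Pan, and Sheu \cite{MPS}. The latter ask for comparable progress when the threshold changes from step to step, as it does above.

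\subsection{Limitations of Known Lower-Bound Techniques}

\paragraph{Lifting from $\local$}
Under the 1-vs-2 cycle conjecture, a $T$-round $\local$ lower bound yields an $\Omega(\log T)$ bound for component-stable $\mpc$ algorithms \cite{GKU,CDP}. Our processes take $O(\log n)$ $\local$ rounds, so this method cannot go beyond $\Omega(\log\log n)$.

\paragraph{Query Lower Bounds}
Azarmehr et al.~\cite{ABGS} showed that non-adaptive local computation algorithms for approximate matching need $\Delta^{\Omega(\log\Delta/\log\log\Delta)}$ queries. This closes one route to faster $\mpc$ algorithms. It does not apply to algorithms that gather adaptively or aggregate globally.

\paragraph{$\mathsf P$-Completeness}
For a worst-case order, greedy $\mis$ evaluates arbitrary NOR circuits \cite{Cook}. A random order can be made to imitate a fixed one by giving early gates many more copies than late gates. The number of copies then grows by roughly the fan-out at every layer. Used directly, this only encodes circuits that unfold into formulas of polynomial size, and those are easy for $\mpc$.

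\subsection{Coding Techniques for Low-Memory Lower Bounds}

We want each table lookup to increase the number of copies by a factor of only $2^{O(\sqrt b)}$. Then about $\sqrt b$ consecutive lookups fit into one graph. The obstacle is fan-out. A multiplexer needs about $W$ copies of the address but produces one copy of the answer, and that answer is part of the next address.

We encode the table with a locally decodable code and shift the \emph{whole} codeword by the address. Every position can then decode its own copy of the answer from a few shifted symbols. Thus a lookup produces as many copies as it consumes. The decoding is the Reed--Muller self-reduction of Beaver and Feigenbaum \cite{BF}. Cook and Mertz \cite{CM} applied the same identity to Tree Evaluation in order to save space.

\subsection{Our Results}

\begin{theorem}\label{thm:lower}
Assume the Tree Evaluation hypothesis. For all constants $\eps<1$ and $C\ge1$, no $\mpc$ algorithm with polynomially many machines of memory $n^{\eps}$ computes randomized greedy matching, randomized greedy $\mis$, degree peeling, or weight doubling in $o(\sqrt{\log n})$ rounds.
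\end{theorem}

\begin{theorem}\label{thm:upper}
For every constant $\eps>0$, given a graph and a uniformly random order of its nodes or edges, the greedy $\mis$ or greedy matching for that order can be computed w.h.p.\ in $O(\sqrt{\log n}\,(\log\log n)^{3/2})$ rounds with local memory $n^{\eps}$. The total memory is $\widetilde O(m+n^{1+\eps})$ for $\mis$ and $\widetilde O(n+mn^{\eps})$ for matching.
\end{theorem}

\begin{corollary}\label{cor}
All four processes, with slack $C\geq2$, can be computed in $\widetilde O(\sqrt{\log n})$ low-memory rounds. Under the hypothesis, this is optimal up to a $\poly\log\log n$ factor.
\end{corollary}

Under the hypothesis, reducing the memory from $\widetilde O(n)$ to $n^{0.99}$ therefore slows down randomized greedy $\mis$ exponentially. This gives a reason why the linear-memory techniques do not carry over, which is a question raised in \cite{BFU}. Theorem~\ref{thm:lower} also gives a conditional negative answer to the question of \cite{MPS}, for simulations that respect the thresholds up to a constant factor at every node.

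\begin{remark}
These results do not settle the open problems of \cite{BFU}. The graphs in our reduction have a visible layered structure, which an algorithm could exploit if any maximal or approximate solution were acceptable.
\end{remark}

\subsection{Our Approach in a Nutshell}

\paragraph{From Circuits to Graphs}
We give each gate of a NOR circuit a time and replace it by a class of nodes whose size halves with every time unit. A gate that is on absorbs the smaller classes of the gates that read it. For this to work, it must not be used up by its neighbors. We isolate one condition, \emph{quietness}, that ensures this for all four processes.

\paragraph{Table Lookups}
We split an address into about $\sqrt b$ digits of about $\sqrt b$ bits and shift by one digit at a time. The gates for wrong digit values are all switched off at the start, which costs $O(\sqrt b)$ time once. After that, each shift has constant fan-out among the surviving gates and costs $O(1)$ time. Decoding costs another $O(\sqrt b)$.

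\paragraph{The Algorithm}
In each phase, every undecided node keeps only its earliest few undecided neighbors and gathers its neighborhood in the resulting graph. A node that survives many phases is the end of a long path of the kind followed by the recursive greedy algorithm \cite{NO,YYI}. We show that w.h.p.\ there is no such path.

\section{Overview and Roadmap}

A \emph{timed circuit of duration $D$} is a directed graph of gates in which every gate $g$ has a time $\tau(g)\in\{0,\dots,D\}$ and every wire leads to a strictly later gate. A gate is \emph{on} if none of its inputs is on, and \emph{off} otherwise. Two gates are \emph{neighbors} if a wire joins them. All neighbors of an on gate are thus off.

The \emph{killer} $\kappa(f)$ of an off gate $f$ is an earliest input of $f$ that is on. The \emph{weight} of $f$ is
\[
w(f)=2^{\tau(\kappa(f))-\tau(f)}.
\]
The circuit is \emph{$\eta$-quiet} if the neighbors of every on gate have total weight at most $\eta$.

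For an even integer $M_0>0$, the \emph{blow-up} of the circuit replaces every gate $g$ by a class of $M(g)=M_0\,2^{D-\tau(g)}$ nodes, and every wire by a complete bipartite graph. Building it does not require knowing which gates are on. Note that $M(f)=w(f)\,M(\kappa(f))$.

\begin{lemma}[Blow-Up]\label{lem:blowup}
Let $\eta=1/(8C)$. Consider the blow-up of an $\eta$-quiet circuit with $N$ gates, with any number of isolated nodes added.
\begin{enumerate}[a)]
\item With probability at least $1-Ne^{-M_0/11}$, the classes that randomized greedy matching matches completely are exactly those of the off gates.
\item Every run of degree peeling or weight doubling outputs exactly the nodes in the classes of the off gates.
\end{enumerate}
\end{lemma}

\begin{lemma}[Lookup]\label{lem:lookup}
For every constant $\eta>0$, a Tree Evaluation instance of height $1\le t\le\sqrt b$ can be turned into an $\eta$-quiet circuit of duration $O(t\sqrt b)$ in which the states of $b$ designated gates are the bits of the root value. The circuit has $W^{1+o(1)}$ gates, each with $W^{o(1)}$ neighbors. It can be built in $O(1)$ rounds with $\poly(W)$ machines of memory $W^{\Omega(1)}$.
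\end{lemma}

\begin{lemma}[Phases]\label{lem:phases}
There is an algorithm that decides membership in the greedy $\mis$ in phases and never decides a node incorrectly. A phase takes $O(\log\log n)$ rounds with local memory $n^{\eps}$ and total memory $\widetilde O(m+n^{1+\eps})$. For a uniformly random order, w.h.p.\ all nodes are decided after $O(\sqrt{\log n\log\log n})$ phases.
\end{lemma}

These lemmas are proved in Sections~\ref{sec:blowup}, \ref{sec:lookup}, and~\ref{sec:alg}. We now derive the main results from them.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that one of the processes can be computed in $o(\sqrt{\log n})$ rounds with memory $n^\eps$. Choose constants $\gamma>0$ and $\eps'<1$ with $\eps(1+3\gamma)<\eps'$, and let $\eta=1/(8C)$. Choose $t=\Theta(\sqrt b)$ small enough that the duration in Lemma~\ref{lem:lookup} satisfies $2^D\le W^{\gamma}$.

Given a tree of height at most $t$, build its circuit and take the blow-up with $M_0=100b$. This graph has at most $W^{1+2\gamma+o(1)}$ nodes and edges. For $\mis$, pass to its line graph, on which greedy $\mis$ is greedy matching. Pad the graph with isolated nodes to $n=\lceil W^{1+3\gamma}\rceil$ nodes. All of this takes $O(1)$ rounds.

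The assumed algorithm now runs in $o(\sqrt b)$ rounds on machines of memory $W^{\eps'}$. We have $Ne^{-M_0/11}=o(1)$. By Lemma~\ref{lem:blowup}, the output thus reveals the state of every gate, and hence the root value, with probability at least $2/3$. Taking the majority of $O(b)$ parallel runs lowers the error probability to $4^{-b}$.

Finally, cut a tree of height $b$ into $\lceil b/t\rceil=O(\sqrt b)$ layers of subtrees of height at most $t$. There are at most $2^b$ subtrees in total. Evaluate the layers from the bottom up, handling the subtrees of one layer in parallel. This takes $o(b)$ rounds and fails with probability at most $2^{-b}$, contradicting the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $\mis$, this is Lemma~\ref{lem:phases}. For matching, apply that lemma to the line graph, with $n^2$ as the bound on its number of nodes and with $\eps/2$ in place of $\eps$. Section~\ref{sec:alg} explains how to do so without storing the line graph.
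\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Only the upper bounds for degree peeling and weight doubling remain. They follow from the sampling method of \cite{GU}, which we recall. As $C\ge2$, it suffices to estimate each degree or load up to a quarter of the threshold, and to compare the estimate with three quarters of the threshold.

Consider a block of $s$ steps starting at step $i_0$. At that point, every node has $O(n/2^{i_0})$ edges with no removed or frozen endpoint, and the contribution of its other edges is known exactly. For each step $i$ of the block, sample the former edges independently with probability $\min\{1,\Theta(2^i\log n/n)\}$. This sample is independent of the earlier steps, so by a Chernoff bound it gives the required estimates w.h.p. The union of the samples has degree $O(2^s\log n)$ w.h.p., and the outcome of the block at a node depends only on its $s$-hop neighborhood in this union. For a suitable $s=\Theta(\sqrt{\log n})$, these neighborhoods can be gathered in $O(\log\log n)$ rounds.
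\end{proof}

\section{From Quiet Circuits to Graphs}\label{sec:blowup}

We call a class, and each of its nodes, on or off according to its gate.

\begin{proof}[Proof of Lemma~\ref{lem:blowup} a)]
Randomized greedy matching repeatedly takes a uniformly random \emph{available} edge, meaning one whose endpoints are both unmatched. Stop this process as soon as half of some on class is matched. If that never happens, every off node has an unmatched neighbor in the class of its killer at the end. It is then matched by maximality, which is what we want.

Fix an on gate $g$, and let $X$ be the current number of matched nodes in its class. For each node $v$ in the class of a neighbor $f$ of $g$, put $p_v=2M(g)/M(\kappa(f))$. Define
\[
Z=2^X\prod_{v\text{ unmatched}}(1+p_v),
\]
where the product ranges over these nodes only. By quietness, initially
\[
Z\le\exp\Big(\sum_f M(f)\,\frac{2M(g)}{M(\kappa(f))}\Big)\le e^{2\eta M(g)}\le e^{M(g)/4}.
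\]

We claim that $Z$ is a supermartingale until the process stops. Taking an available edge multiplies $Z$ by some factor, and we must show that these factors average at most $1$. An edge that does not touch the class of $g$ has factor at most $1$. An edge from $v$ to the class of $g$ has factor $2/(1+p_v)$. If the killer of $v$'s gate $f$ is $g$, then $p_v=2$ and this factor is below $1$. Otherwise, $v$ also has at least $M(\kappa(f))/2$ available edges to the class of $\kappa(f)$. That gate is on and hence not a neighbor of $g$, so each of these edges has factor $1/(1+p_v)$. Summing the factors minus $1$ over both kinds of edges at $v$ gives at most
\[
\frac{M(g)-p_v\,M(\kappa(f))/2}{1+p_v}=0.
\]
Each of these edges has only one off endpoint, so none is counted twice. This proves the claim.

If the process stops because of $g$, then $Z\ge 2^{M(g)/2}$ at that moment. By Markov's inequality, this has probability at most $e^{M(g)/4}\,2^{-M(g)/2}\le e^{-M_0/11}$. A union bound over the gates finishes the proof.
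\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blowup} b)]
Both outputs are vertex covers without isolated nodes, and every off node has an on neighbor. It thus suffices to show that no on node is ever removed or frozen. Assume this holds before the current step.

In degree peeling, a node of an off class $f$ has had degree at least $M(\kappa(f))$ for as long as it has been present. If it is still present in step $i$, then $M(\kappa(f))<2n/2^i$, and so $M(f)<2w(f)\,n/2^i$. Hence every on node has degree at most $2\eta n/2^i<n/(C2^i)$ and stays.

In weight doubling, the $M(\kappa(f))$ edges from an unfrozen node of $f$ to the class of its killer have been doubled in every step. They are therefore its heaviest edges, and they are doubled again only if its load is below $1/2$. So all edges at the class of $f$ have weight at most $1/M(\kappa(f))$. The load of an on node is thus at most $\sum_f w(f)\le\eta<1/(2C)$, and the node is not frozen.
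\end{proof}

\section{Table Lookups by Quiet Circuits}\label{sec:lookup}

In this section, we prove Lemma~\ref{lem:lookup}. Let
\[
s=\lceil\sqrt b\rceil,\qquad k=2s,\qquad a=s+\lceil\log k\rceil+1,
\]
and let $\F$ be the field with $2^a$ elements. Then $|\F|=W^{o(1)}$ and $|\F|^k=2^{2b+O(\sqrt b\log b)}=W^{1+o(1)}$.

\subsection{Encoding the Tables}

Split the $2b$ bits of an address into $k$ \emph{digits} of at most $s$ bits each. Identify the possible values of digit $\ell$ with a set $H_\ell\subseteq\F$. An address is then a point $\theta\in H_1\times\dots\times H_k\subseteq\F^k$.

\begin{claim}\label{cl:code}
For every table $f$ and every bit position $j\le b$, there is a function $q\colon\F^k\to\{0,1\}$ such that, for every address $\theta$ and every $z\in\F^k$,
\begin{equation}\label{eq:decode}
f(\theta)_j=\bigoplus_{\lambda\in\F\setminus\{0\}}q(\theta+\lambda z).
\end{equation}
All values of $q$ can be computed in $O(1)$ rounds with memory $W^{\Omega(1)}$.
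\end{claim}

\begin{proof}
Interpolate $f(\cdot)_j$ by a polynomial $p$ over $\F$ of degree less than $2^s$ in each variable. Then $p(\theta+\lambda z)$ has degree less than $|\F|-1$ in $\lambda$. Since $\sum_{\lambda\in\F}\lambda^i=0$ for $0\le i<|\F|-1$, and the characteristic is $2$, we get $p(\theta)=\sum_{\lambda\ne0}p(\theta+\lambda z)$. Take $q=\pi\circ p$, where $\pi\colon\F\to\F_2$ is an additive map with $\pi(1)=1$.

The table can be extended to $\F^k$ one group of coordinates at a time, separately for each setting of the other coordinates. A group of $\Omega(k)$ coordinates fits on one machine, so $O(1)$ groups suffice.
\end{proof}

\subsection{Shifting and Decoding}

We may assume $\eta\le1$. We use a short time gap $\sigma$, a long gap $\Lambda$, and a period $P$:
\[
\sigma=\lceil\log(5/\eta)\rceil,\qquad \Lambda=\sigma+\lceil\log(3b|\F|)\rceil,\qquad P=3\Lambda+(2k+2a+1)\sigma=O(\sqrt b).
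\]

Each tree node of height $i$ gets a \emph{rail} gate for every position $z\in\F^k$, bit $j\le b$, and $\beta\in\{0,1\}$. This rail has time $iP$ and will be on exactly if bit $j$ of the node's value equals $\beta$. So there are $|\F|^k$ copies of the value. For a leaf, we include the rails that should be on, without inputs, and omit the others. Whenever a gate is omitted, so are its wires, and it counts as off in the description below.

Now fix an inner node of height $i$ with table $f$. Let $\tau_0=(i-1)P$, and let $\theta$ be the address formed by the values of its children. For every bit $j$, take $q$ from Claim~\ref{cl:code} and build the following gates. The wiring does not depend on $\theta$.

\paragraph{Table}
For every $y\in\F^k$ with $q(y)=0$, there is a gate $N_0[y]$ at time $\tau_0+\Lambda$ without inputs. For $q(y)=1$, this gate is omitted.

\paragraph{Shifting}
Let $e_\ell$ be the $\ell$-th unit vector of $\F^k$. For $\ell=1,\dots,k$ and $y\in\F^k$, we add two kinds of gates.
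\begin{itemize}
\item For each $\delta\in H_\ell$, a gate $A_\ell[y,\delta]$ at time $\tau_0+\Lambda+(2\ell-1)\sigma$. One of its inputs is $N_{\ell-1}[y+\delta e_\ell]$. For each bit of digit $\ell$, it also reads the child's rail at position $y$ that is on exactly if $\theta_\ell$ and $\delta$ differ in this bit.
\item A gate $N_\ell[y]$ at time $\tau_0+\Lambda+2\ell\sigma$ whose inputs are the gates $A_\ell[y,\delta]$ for all $\delta\in H_\ell$.
\end{itemize}
Call $A_\ell[y,\delta]$ \emph{selected} if $\delta=\theta_\ell$. An unselected gate reads a rail that is on, and is therefore off. A selected gate is the negation of $N_{\ell-1}[y+\theta_\ell e_\ell]$. So $N_\ell[y]$ has the same state as $N_{\ell-1}[y+\theta_\ell e_\ell]$. By induction, $N_k[y]$ is on exactly if $q(\theta+y)=0$.

\paragraph{Decoding}
For all $z\in\F^k$ and $\lambda\ne0$, add a gate $U_1[z,\lambda]$ at time $\tau_0+2\Lambda+2k\sigma$ with input $N_k[\lambda z]$. Add a gate $U_0[z,\lambda]$, $\sigma$ time units later, with input $U_1[z,\lambda]$. Then $U_\beta[z,\lambda]$ is on exactly if $q(\theta+\lambda z)=\beta$. We say that the pair $(U_0,U_1)$ represents this bit.

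Two pairs $(X_0,X_1)$ and $(Y_0,Y_1)$ can be combined into a pair $(Z_0,Z_1)$ that represents the XOR of their bits. For $\alpha,\beta\in\{0,1\}$, add a gate $T_{\alpha\beta}$ with inputs $X_{1-\alpha}$ and $Y_{1-\beta}$. It is on exactly if the two bits are $\alpha$ and $\beta$. Then give $Z_0$ the inputs $T_{01},T_{10}$, and $Z_1$ the inputs $T_{00},T_{11}$. Each of these gates is placed $\sigma$ after its latest input.

For each $z$, combine the $|\F|-1$ pairs along a binary tree of depth at most $a$. By \eqref{eq:decode}, the final pair $(Z_0,Z_1)$ represents $f(\theta)_j$. Its time is at most $\tau_0+P-\Lambda$. We give the rail for $(z,j,\beta)$ the single input $Z_{1-\beta}$, so it has the promised state.

\begin{claim}\label{cl:quiet}
Every gate has at most $3b|\F|$ neighbors, and the circuit is $\eta$-quiet.
\end{claim}

\begin{proof}
A rail has at most $1+b2^s$ neighbors, an $A$-gate at most $s+2$, an $N$-gate at most $2^s+|\F|$, and every other gate at most $4$.

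Every wire spans at least $\sigma$ time units, so every off gate has weight at most $2^{-\sigma}$. Three kinds of off gates have weight at most $2^{-\Lambda}$, because they have an on input at least $\Lambda$ time units earlier: unselected $A$-gates, off $U_1$-gates, and off rails. Apart from gates of these kinds, an on gate has at most four neighbors:
\begin{itemize}
\item An on rail has at most one input, and all gates that read it are unselected.
\item An on $A$-gate is adjacent only to off rails and to at most two $N$-gates.
\item An on $N$-gate is adjacent to at most two selected $A$-gates. Its other neighbors are unselected $A$-gates or off $U_1$-gates.
\item Every other gate has at most four neighbors in total.
\end{itemize}
The neighbors of an on gate thus weigh at most $4\cdot2^{-\sigma}+3b|\F|\,2^{-\Lambda}\le5\cdot2^{-\sigma}\le\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lookup}]
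The duration is $tP=O(t\sqrt b)$. The designated gates are the rails of the root with $z=0$ and $\beta=1$. There are $O(2^t\,b\,|\F|^{k+1})=W^{1+o(1)}$ gates, and Claim~\ref{cl:quiet} gives the degree bound and quietness. The circuit depends on the instance only through which leaf rails and $N_0$-gates are present. By Claim~\ref{cl:code}, it can thus be built in $O(1)$ rounds.
\end{proof}

\section{Computing the Greedy Solution}\label{sec:alg}

In this section, we prove Lemma~\ref{lem:phases}. We model the order by independent uniform \emph{ranks} $\rho(v)\in[0,1]$ and think of $v$ as arriving at time $\rho(v)$. Let $I$ be the greedy $\mis$. Let $\dec(v)$ be the smallest rank of a node of $I$ that is equal or adjacent to $v$. Then $\dec(v)\le\rho(v)$, with equality exactly if $v\in I$. A node is \emph{alive} at time $x$ if $\dec(v)>x$. This is determined by the \emph{history} up to time $x$, that is, by the arrivals up to that time.

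We use the parameters
\[
h=\Big\lceil\sqrt{\log n/\log\log n}\,\Big\rceil,\qquad R=\Big\lfloor\frac{\eps\log n}{8h}\Big\rfloor,\qquad B=2^{h+5}K,\qquad x_j=2^{j-J}\quad(0\le j\le J),
\]
where the integers $J$ and $K$ are $\Theta(\log n)$ with sufficiently large constants. We assume that $n$ is large. W.h.p., all ranks exceed $nx_0$, and hence exceed both $x_2$ and $x_h$.

\subsection{The Algorithm}

Every node is \emph{in}, \emph{out}, or \emph{undecided}. Initially, all are undecided.

\paragraph{One Phase}
\begin{enumerate}
\item Every undecided node $v$ considers its undecided neighbors of smaller rank and stores the $B$ earliest of them (or all, if there are fewer) in a list $L(v)$. If there are more than $B$, then $v$ is \emph{truncated}.
\item The following rule is applied for $R$ synchronous steps. An undecided node $v$ becomes out if some node of $L(v)$ is in. It becomes in if it is not truncated and all nodes of $L(v)$ are out.
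\item All neighbors of nodes that are in become out.
\end{enumerate}
By the last part, all decided neighbors of an undecided node are out when a phase starts. So a node becomes in only when all its earlier neighbors are out, and it becomes out only when a neighbor is in. By induction, all decisions agree with $I$.

\paragraph{Gathering}
The first and last parts take $O(1)$ rounds. The outcome of the second part at $v$ depends only on the nodes reachable from $v$ by following at most $R$ list entries. As $\log B\le2h$, their lists have $O(B^{R+1})\le n^{\eps/2}$ entries in total. Graph exponentiation \cite{LW,GU}, which doubles the known radius in $O(1)$ rounds, gathers them in $O(\log R)=O(\log\log n)$ rounds within the stated memory.

For a line graph, the list of an edge and its truncation status are determined by the $B+1$ earliest undecided edges at each of its endpoints. The last part can also be carried out at the endpoints. So the line graph need not be stored, and $\widetilde O(n+mn^\eps)$ total memory suffices.

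\subsection{Query Paths}

We start with a standard degree bound \cite{BFS,ACGMW} and a consequence of it.

\begin{claim}\label{cl:degree}
W.h.p., the following hold for every node $v$.
\begin{enumerate}[i)]
\item If $v$ is alive at time $x_j$, then at most $K/x_j$ of its neighbors are alive at that time.
\item Among any $B$ neighbors of $v$ of rank less than $\dec(v)$, some node $u$ has $\dec(u)<2^{-h}\dec(v)$.
\end{enumerate}
\end{claim}

\begin{proof}
A node that has not arrived by time $x$ arrives at rate $1/(1-x)\ge1$. If it is alive, it then joins $I$. So while $v$ is alive and has more than $K/x_j$ alive neighbors, it ceases to be alive at rate at least $K/x_j$. This situation lasts until time $x_j$ with probability at most $e^{-K}$. A union bound gives i).

For $j<J$, given the history up to $x_j$, each alive node independently has rank at most $2^{h+1}x_j$ with probability at most $2^{h+2}x_j$. By i) and a Chernoff bound, w.h.p.\ every node alive at $x_j$ has fewer than $B$ such alive neighbors, for all $j$. Now choose $j$ with $2^hx_j<\dec(v)\le2^{h+1}x_j$. Then $v$ is alive at $x_j$, so one of the $B$ given neighbors is not. This gives ii).
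\end{proof}

A \emph{query path} is a path $u_1,\dots,u_\ell$ with increasing ranks such that $\rho(u_i)\le\dec(u_{i+1})$ for all $i<\ell$. These are the paths that the recursive algorithm of \cite{NO,YYI} follows backwards. Let $\ell_0=J\lceil\log\log n\rceil$.

\begin{lemma}\label{lem:paths}
W.h.p., no query path has $\ell\ge\ell_0$ nodes of which at least $\ell/3$ lie in $I$.
\end{lemma}

Fischer and Noever \cite{FN} bound the length of paths that alternate strictly between $I$ and its complement. Behnezhad \cite{Beh} deduces a bound for query paths in line graphs. We need general graphs and paths that do not alternate. Our proof follows the idea of \cite{FN} of cutting the order into geometrically growing segments, and using each segment to thin out the possible continuations in the next.

For $Y\subseteq\{0,\dots,d-1\}$, say that a path $p_0,\dots,p_d$ \emph{obeys} $Y$ if, for every $i\in Y$, the node $p_i$ has no neighbor among $p_{i+2},\dots,p_d$. We use the convention $0^0=1$.

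\begin{claim}\label{cl:thin}
Fix $1\le j\le J$, the history up to time $x_{j-1}$, a node $p_0$, and a set $Q$ of nodes together with their ranks. Let $r=|Y|$. The expected number of paths $p_0,\dots,p_d$ that avoid $Q$, obey $Y$, and are entirely alive at time $x_j$ is at most $(d/x_{j-1})^d\,r^{-r}$.
\end{claim}

\begin{proof}
We may assume $d\ge1$. Let $\mathcal P$ be the set of such paths that are alive at a time $x\in[x_{j-1},x_j]$, and suppose it is nonempty. For $p\in\mathcal P$ and $i<d$, let $\Gamma_i(p)$ be the set of nodes at position $i+1$ on those paths of $\mathcal P$ that start with $p_0,\dots,p_i$. Let $U(p)=|\bigcup_i\Gamma_i(p)|$.

The sets $\Gamma_i(p)$ with $i\in Y$ are disjoint. Indeed, all nodes of $\Gamma_i(p)$ are adjacent to $p_i$, while for $i'>i$ no node of $\Gamma_{i'}(p)$ is. The AM--GM inequality therefore gives $\prod_i|\Gamma_i(p)|\le U(p)^d\,r^{-r}$. Building a path of $\mathcal P$ by choosing each next node uniformly yields $p$ with probability $1/\prod_i|\Gamma_i(p)|$. Hence $\sum_pU(p)^{-d}\le r^{-r}$. By convexity, the average of $U(p)$ over $\mathcal P$ is at least $(|\mathcal P|\,r^r)^{1/d}$.

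The nodes counted by $U(p)$ are alive, lie outside $Q$, and have a neighbor on $p$. Each of them arrives at rate at least $1$, and its arrival removes $p$ from $\mathcal P$. No path ever enters $\mathcal P$. By Jensen's inequality, $y(x)=\E|\mathcal P|$ thus decreases at rate at least $r^{r/d}\,y^{1+1/d}$. So while $y>0$, the function $y^{-1/d}$ increases at rate at least $r^{r/d}/d$. The claim follows because $x_j-x_{j-1}=x_{j-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Fix $\ell\ge\ell_0$. The \emph{type} of a query path records which of its positions hold nodes of $I$, and for each $i$ the index $j_i\in\{3,\dots,J\}$ with $\rho(u_i)\in(x_{j_i-1},x_{j_i}]$. As the $j_i$ are nondecreasing, there are at most $2^{2\ell+J}$ types. Fix a type with at least $\ell/3$ positions in $I$.

\emph{Part $j$} of the path consists of the $k_j$ nodes with $j_i=j$. Its first two nodes, as far as they exist, are \emph{entry nodes}. If $k_j\ge2$, its \emph{tail} is the subpath from its second node to its last, which has $d_j=k_j-2$ edges. Let $Y_j$ be the set of positions on the tail, other than the last, that the type places in $I$, and let $r_j=|Y_j|$. If $k_j<2$, set $d_j=r_j=0$. Then $r=\sum_jr_j\ge\ell/3-2J\ge\ell/4$.

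If Claim~\ref{cl:degree} i) holds, every query path of this type satisfies two conditions.
\begin{enumerate}[(A)]
\item For every entry node $u_i$ with $i\ge3$, let $\xi_i=x_{j_{i-2}-2}$. At time $\xi_i$, the node $u_{i-1}$ has at most $K/\xi_i$ alive neighbors, and $u_i$ is one of them.
\item The tail of part $j$ is alive at time $x_{j-1}$ and obeys $Y_j$.
\end{enumerate}
For (A), note that $\dec(u_{i-1})$ and $\dec(u_i)$ are both at least $\rho(u_{i-2})>\xi_i$. For (B), every tail node $u_i$ has $\dec(u_i)\ge\rho(u_{i-1})>x_{j-1}$. Moreover, if $u_i\in I$ were adjacent to $u_{i'}$ with $i'\ge i+2$, we would have $\dec(u_{i'})\le\rho(u_i)<\rho(u_{i'-1})$, which a query path forbids.

We now count all sequences that satisfy these conditions, without conditioning on any event. Let $X_j$ be the number of ways to fill the parts up to $j$ with distinct nodes such that (A) and (B) hold for these parts, and the parts before $j$ have increasing ranks in their prescribed intervals. Then $X_2=1$, and $X_j$ is determined by the history up to $x_{j-1}$. With part $J+1$ empty, $X_{J+1}$ counts the complete sequences.

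Fix the history up to $x_{j-1}$ and a sequence counted by $X_j$. A node that has not yet arrived lands in $(x_{j-1},x_j]$ with probability $x_{j-1}/(1-x_{j-1})\le x_j$. So part $j$ arrives in this interval and in the right order with probability at most $x_j^{k_j}/k_j!$. The candidates for the entry nodes of part $j+1$ are already determined, because $\xi_i\le x_{j-1}$ for these nodes. There are at most $c_i$ candidates for an entry node $u_i$, where $c_1=c_2=n$ and $c_i=K/\xi_i$ otherwise. For each choice of the entry nodes, Claim~\ref{cl:thin}, with part $j$ as $Q$, bounds the expected number of tails of part $j+1$. Multiplying these bounds over $j$ gives
\[
\E X_{J+1}\le\prod_{j=3}^{J}\frac{x_j^{k_j}}{k_j!}\Big(\frac{d_j}{x_{j-2}}\Big)^{d_j}r_j^{-r_j}\cdot\prod_{u_i\text{ entry}}c_i .
\]

Assign one factor $x_j$ to each node of part $j$. Since $x_j=4x_{j-2}$, the non-entry nodes of part $j$ contribute $(4d_j)^{d_j}/k_j!\le(4e)^{d_j}$. An entry node $u_i$ with $i\ge3$ contributes $4K\cdot2^{j_i-j_{i-2}}$. There are at most $2J$ entry nodes, and $\sum_i(j_i-j_{i-2})\le2J$. Finally, convexity gives $\prod_jr_j^{-r_j}\le(J/r)^r\le(4J/\ell)^{\ell/4}$. Therefore
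\[
\E X_{J+1}\le n^2\,4^J(4K)^{2J}(4e)^{\ell}\Big(\frac{4J}{\ell}\Big)^{\ell/4}\le2^{O(\ell)}\Big(\frac4{\log\log n}\Big)^{\ell/4}.
\]
For large $n$, the sum over all types is at most $2^{-\ell}$. The sum over $\ell\ge\ell_0$ is then $n^{-\omega(1)}$.
\end{proof}

\subsection{The Number of Phases}

\begin{proof}[Proof of Lemma~\ref{lem:phases}]
It remains to bound the number of phases. Assume that Claim~\ref{cl:degree} and Lemma~\ref{lem:paths} hold. Let $v$ be undecided after step $i\ge1$ of some phase. We choose a \emph{predecessor} of $v$ as follows.
\begin{itemize}
\item If $v\in I$ and $v$ is not truncated, some $u\in L(v)$ was not out after step $i-1$. As $u\notin I$, it was undecided then. We choose $u$.
\item If $v\notin I$, let $u\in I$ be its neighbor of rank $\dec(v)$. This node was undecided when the phase began, since $v$ would otherwise be out. If $u\in L(v)$, then $u$ was still undecided after step $i-1$, and we choose it.
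\item In the remaining cases, $L(v)$ consists of $B$ nodes of rank less than $\dec(v)$. By Claim~\ref{cl:degree} ii), we can choose $u\in L(v)$ with $\dec(u)<2^{-h}\dec(v)$. This node was undecided when the phase began. We call this a \emph{jump}.
\end{itemize}
In all cases, $\rho(u)<\rho(v)$ and $\dec(u)\le\rho(u)\le\dec(v)$.

Suppose that some node is undecided after more than $J/h+\ell_0/R$ phases. Follow predecessors from it back to the start of the first phase, moving to the preceding phase after every jump. Read in reverse, the visited nodes form a query path, say with $\ell$ nodes. Each phase contributes a jump or $R$ other edges. All values of $\dec$ lie between $2^{-J}$ and $1$, so there are at most $J/h$ jumps. Hence $\ell\ge\ell_0$. Every edge that is not a jump has an endpoint in $I$, so at least $(\ell-1-J/h)/2\ge\ell/3$ of the nodes lie in $I$. This contradicts Lemma~\ref{lem:paths}.

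The number of phases is thus at most $J/h+\ell_0/R+1=O(\sqrt{\log n\log\log n})$.
\end{proof}

\section{Open Questions}

\paragraph{Arbitrary Solutions}
In our graphs, the answer is stored in classes that hold a vanishing fraction of the nodes, so an approximation algorithm may ignore it. A maximal matching algorithm may match these classes first.
\begin{enumerate}
\item[P1] \emph{Determine the low-memory complexity of maximal matching and of $O(1)$-approximate matching when any valid solution may be returned.}
\end{enumerate}

\paragraph{The Assumption}
Our lookups need tables that are encoded in advance. Pointer doubling reads tables that it has just computed, so our reduction does not apply to it.
\begin{enumerate}
\item[P2] \emph{Does the 1-vs-2 cycle conjecture imply an $\omega(\log\log n)$ lower bound for randomized greedy matching?}
\item[P3] \emph{Remove the $(\log\log n)^{3/2}$ factor from Theorem~\ref{thm:upper}.}
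\end{enumerate}

\end{document}
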